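\documentclass{article}
\usepackage{times}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}:}

\title{Reflection Principle for Generic Multi-Qubit States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Apollonius representation to generic $n$-qubit states and
introduce the symmetric state by reflections in lines and circles. For two
qubits, one fidelity between symmetric states decides whether a pure state is
entangled. For three qubits we find that five reflections are necessary and
sufficient. For $n\ge4$ we show that a single Apollonius reflection, applied in
$2^n$ local bases, is sufficient, while the concurrence vector has about $4^n/2$
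components. Then we allow reflections to act on several copies of the state and
prove that the minimal number is exactly $2^n-3$. Finally, we generalize this
result to any multipartite system of total dimension $D$, where the number is
$D-3$. Equivalently, every Segre product of at least two projective spaces is
the zero set of $D-3$ homogeneous polynomials and of no fewer. This extends the
two-factor theorem of Bruns and Schw\"anzl to any number of factors.
\end{abstract}

\section{Introduction}

Stereographic projection of the Bloch sphere turns a qubit into a complex
number. If the basis states are placed at $0$ and $1$, then states with fixed
measurement probabilities fill an Apollonius circle. Pashaev and
Parlakg\"or\"ur \cite{pp} described the generic two qubit state by three such
numbers. They obtained Wootters' concurrence \cite{w} as the fidelity between
this state and its image under two reflections and an inversion. For more
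qubits they treated superpositions of $|0\dots0\rangle$ and $|1\dots1\rangle$.
Here we ask what replaces this reflection principle for an arbitrary pure state.

By a \emph{reflection} we mean an antiunitary involution $\Theta$, that is, a
conjugation in the sense of Uhlmann \cite{u}. Its complex concurrence and its
fidelity are
\begin{equation}
\cC(\psi)=\langle\Theta\psi|\psi\rangle=\psi^TM\psi,\qquad F=|\cC|,
\end{equation}
where $M$ can be any symmetric unitary matrix. As with the antilinear filters of
\cite{os}, we also admit reflections acting on $k$ copies $\psi^{\otimes k}$.
A family of reflections is \emph{complete} if its fidelities vanish
simultaneously on the fully product states and on no other pure states.

\head{Main Theorem}
\emph{(a) Let $n\ge2$, $d_i\ge2$ and $D=d_1\cdots d_n$. If any finite number of
copies is allowed, the smallest complete family for
$\C^{d_1}\otimes\dots\otimes\C^{d_n}$ has exactly $D-3$ members. Equivalently,
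the product vectors are the common zeros of $D-3$ homogeneous polynomials, and
of no fewer.}

\emph{(b) For one copy of three qubits, the smallest complete family has five
members. For one copy of $n\ge4$ qubits, it has between $2^n-3$ and $2^n$
members, and a single Apollonius reflection taken in $2^n$ local bases forms a
complete family.}
\medskip

The principle of \cite{pp} corresponds to the case $D-3=1$. Systems in which one
invariant antiunitary operator suffices were classified by Oszmaniec and Ku\'s
\cite{ok}. Otherwise one uses concurrence vectors \cite{ak,mkb}, or lists of
equalities between products of amplitudes \cite{jm,dd}. The list in \cite{dd}
has length $2^n-n-1$, the codimension of the product states. By the lower bound
in (a), for $n\ge3$ no fixed list of that length is valid for all states.

In algebraic geometry the number in (a) is the homogeneous arithmetic rank of
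the Segre variety. The lower bound $D-3$ is known \cite{bv,v}, and the general
theorem of Eisenbud and Evans \cite{ee} gives the upper bound $D-1$. Bruns and
Schw\"anzl \cite{bs} found the exact value for two factors. Analogous results
hold for rational normal scrolls \cite{bv} and for some products of a
hypersurface with a projective space \cite{v}. To our knowledge the value for
arbitrarily many factors has not been determined. Our main contribution is the
upper bound $D-3$, proved in Section 4.

\section{Apollonius Representation of Generic $n$-Qubit State}

Let $\bar x$ denote the complement of a bit string $x$. For each of the
$2^{n-1}$ strings with $x_1=0$ we take the Apollonius state
\begin{equation}
|\eta_x\rangle=\frac{(\eta_x-1)|x\rangle+\eta_x|\bar x\rangle}
{\sqrt{|\eta_x-1|^2+|\eta_x|^2}} .
\end{equation}
These states are orthonormal. By grouping the amplitudes in complementary pairs,
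we write a generic state, up to global phase, as
\begin{equation}
|\psi\rangle=\frac{\sum_x t_x|\eta_x\rangle}{\sqrt{\sum_x|t_x|^2}},\qquad
t_0=1,\qquad t_x=\frac{\xi_x}{\xi_x-1}\quad(x\ne0).
\end{equation}
It is described by $2^n-1$ complex numbers $\eta_x,\xi_x$.

\subsection{Reflected State and Law of Cosines}

We fix phases $u_x=u_{\bar x}$, with $|u_x|=1$ and $u_0=1$, and define the
symmetric state $|\psi_s\rangle$ in two steps.

1) Each $\eta_x$ is reflected in the line $\Re\eta_x=\frac12$, so that
$\eta_x^*=1-\bar\eta_x$.

2) Each $t_x$ is replaced by $\bar u_x\bar t_x$. In the $t_x$ plane this is
reflection in a line through $0$ and $\infty$. In the $\xi_x$ plane it is
therefore inversion in a circle (or line) through $0$ and $1$.

Substitution gives
$|\psi_s\rangle=-\sum_y\bar u_y\,\overline{\psi_{\bar y}}\,|y\rangle$, where $y$
runs over all strings. This formula is defined for every state and is an
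antiunitary involution. We call it an \emph{Apollonius reflection}. Its complex
concurrence obeys the addition formula
\begin{equation}\label{add}
\cC_u=-\sum_yu_y\psi_y\psi_{\bar y}=\sum_x\mu_x\cC_x,\qquad
\mu_x=\frac{u_xt_x^2}{\sum_{x'}|t_{x'}|^2},\qquad
\cC_x=\langle\eta_x^*|\eta_x\rangle .
\end{equation}
Here $\sum_x|\mu_x|=1$, and $|\cC_x|=2r_x/(1+r_x^2)$ depends only on the
Apollonius circle $r_x=|\eta_x|/|\eta_x-1|$. Thus the fidelity is the closing
side of a polygon with sides $\ell_x=|\mu_x\cC_x|$ and directions
$\Phi_x=\arg(\mu_x\cC_x)$:
\begin{equation}
F^2=\sum_x\ell_x^2+2\sum_{x<x'}\ell_x\ell_{x'}\cos(\Phi_x-\Phi_{x'}).
\end{equation}

For a product state, $\psi_y\psi_{\bar y}$ is independent of $y$ and is
generically nonzero. Hence \emph{$\cC_u$ vanishes on all product states if and
only if $\sum_xu_x=0$.} For two qubits this forces $u=(1,-1)$, which gives the
inversion used in \cite{pp}.

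\subsection{Concurrence and Reflections}

The multipartite concurrence \cite{mkb} is
$C_n^2=4(1-\|\Pi\,\psi\otimes\psi\|^2)$, where $\Pi$ symmetrizes the two copies
of each qubit. We identify $\psi\otimes\psi$ with the matrix $\psi\psi^T$ and
expand it in Pauli strings $P$. Strings without $Y$ span the range of $\Pi$, and
strings with an odd number of $Y$'s are antisymmetric. This gives the familiar
concurrence vector formula
\begin{equation}\label{vec}
C_n^2=2^{2-n}\sum_P|\psi^TP\psi|^2,
\end{equation}
summed over strings with a positive even number of $Y$'s. Each of them is a
reflection, and their number is $M_n=2^{n-1}(2^n+1)-3^n$.

No shorter weighted sum of squared one-copy fidelities equals $C_n^2$. Indeed, a
Hermitian form on the symmetric square is determined by its values on the
vectors $\psi\otimes\psi$, and the form (\ref{vec}) has rank $M_n$. To decide
whether $C_n=0$, however, far fewer reflections are needed.

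\section{Reflections of One Copy}

\subsection{Three Qubit States}

Omitting tensor product signs, we consider the five symmetric matrices
\begin{equation}\label{five}
YYI,\quad YYX,\quad YYZ,\quad
\frac{XYY+i\,YXY}{\sqrt2},\quad\frac{ZYY+i\,YZY}{\sqrt2}.
\end{equation}
The last two are unitary because each combines two commuting Pauli strings. All
five complex concurrences vanish on product states, since $\alpha^TY\alpha=0$
for every qubit $\alpha$.

Conversely, suppose that they vanish at $\psi$. The matrices $I,X,Z$ span the
symmetric $2\times2$ matrices. So the first three conditions say that
contraction of the third qubit with any vector gives a $2\times2$ matrix of zero
determinant. A linear space of matrices of rank at most one has a common column
or a common row factor. Therefore the first or the second qubit factors out.

Call this qubit $\alpha$, and call the state of the other two $\phi$. The last
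two conditions become
\[
2\alpha_0\alpha_1\,\phi^TYY\phi=0,\qquad
(\alpha_0^2-\alpha_1^2)\,\phi^TYY\phi=0 .
\]
They imply $\phi^TYY\phi=0$, so $\phi$ is a product. Hence \emph{the five
reflections (\ref{five}) form a complete family.}

\subsection{Generalization to $n$ Qubits}

Let $n\ge4$. We first choose the phases $u$. The strings with $x_1=0$ are the
vertices of a cube with unit vectors $e_2,\dots,e_n$. With the convention
$e_{n+1}=e_2$, the $n-1$ edges $\{e_{l+1},e_{l+1}+e_l\}$ are disjoint, and there
is one in each direction. We pair the remaining vertices arbitrarily and assign
opposite phases to the two members of each pair. Then $\sum_xu_x=0$.

For $i\ne j$ the Fourier coefficient $\sum_xu_x(-1)^{x_i+x_j}$ is a nonzero
linear function of the chosen phases, because some edge has direction $i$ or
$j$. For generic phases all these coefficients are nonzero. A common phase
factor restores $u_0=1$.

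Next we consider the forms $\cC_u(g\psi)$ with $g\in SU(2)^n$. Under this group,
bilinear forms split into pairwise inequivalent irreducible spaces $V_S$. The
forms in $V_S$ are antisymmetric on the qubits in $S$ and symmetric on the
others. The form $\sum_y(-1)^{\sum_{i\in S}y_i}\psi_y\psi_{\bar y}$ belongs to
$V_S$. By (\ref{add}), $\cC_u$ has a nonzero component in every $V_{\{i,j\}}$.
The span of its orbit therefore contains all these spaces.

Put $f(\tau)=\sum_y\psi_y\tau_1^{y_1}\cdots\tau_n^{y_n}$. For fixed $\tau$, the
expression $f\,\partial_i\partial_jf-\partial_if\,\partial_jf$ is the
determinant obtained by contracting each qubit $l\ne i,j$ with $(1,\tau_l)$. So
it belongs to $V_{\{i,j\}}$. If $\cC_u(g\psi)=0$ for all $g$, it follows that
$\partial_i\partial_j\log f=0$ for all $i\neq j$, and $f$ factorizes. Thus for
every entangled $\psi$ the real analytic function $g\mapsto\cC_u(g\psi)$ is not
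identically zero.

We finish by Kronecker's dimension argument. Suppose that $g_1,\dots,g_r$ are
chosen, and consider the projective zero set of the forms $\cC_u(g_l\psi)$. Pick
an entangled state on each irreducible component that contains one. Since
$SU(2)^n$ is connected, some $g_{r+1}$ gives a nonzero value at all these
states. The largest dimension of a component containing an entangled state then
drops by at least one. Initially it is $2^n-1$, so after $2^n$ steps no such
component remains. Hence \emph{there are local unitaries $g_1,\dots,g_{2^n}$
such that}
\begin{equation}
\psi\ \text{is a product state}\iff
\cC_u(g_l\psi)=0,\quad l=1,\dots,2^n .
\end{equation}

\section{Minimal Number of Reflections}

\subsection{Reflections and Homogeneous Equations}

Below, a \emph{form} is a homogeneous polynomial of positive degree in the
amplitudes. The complex concurrence of a reflection of $k$ copies is a form of
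degree $2k$.

Conversely, given finitely many forms, we raise them to powers of a common
degree $2k$ with $k\ge3$. Each becomes a quadratic form in
$\Psi=\psi^{\otimes k}$ on the symmetric subspace. By Takagi factorization and
rescaling, it equals $\sum_j\cos\theta_j\,\Psi_j^2$ in some orthonormal basis of
this subspace. For $D\ge4$ we have $\binom{D+k-1}{k}\le D^k/2$. So the basis
vectors can be paired with orthonormal vectors in the orthogonal complement.
Take
\[
M=\begin{pmatrix}\cos\theta_j&\sin\theta_j\\ \sin\theta_j&-\cos\theta_j
\end{pmatrix}
\]
on each pair, and the identity on the rest. This matrix is symmetric and
unitary, and $\Psi^TM\Psi$ is the given form. The two statements in (a) are
therefore equivalent.

\head{Lower Bound} We recall the known argument. If a subset of $\PP^{D-1}$ is
the zero set of $r$ forms, then its integral cohomology agrees with that of
$\PP^{D-1}$ in degrees less than $D-1-r$. This is the Lefschetz theorem in the
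version of Newstead, Sommese and Lazarsfeld; see \cite[Section 1]{bv}. For
product states, $H^2=\mathbb Z^n\ne\mathbb Z$. Hence $r\ge D-3$. Together with
Section 3, this proves (b).

\head{Definition} An algebraic cone in a vector space $T$ is \emph{short} in $T$
if it is the zero set of $\dim T-3$ forms.
\medskip

It remains to show that the cone of product vectors is short. We begin with two
qubits and a coherent state of large spin, and split qubits off the spin one at
a time. Each new amplitude will cost exactly one new equation.

\subsection{Lifting of Equations}

Let $h$ be a nonzero linear function on a space $T$ of dimension $N+1$. We put
$H=\{h=0\}$ and $A=\{h=1\}\cong\C^N$. The \emph{directions at infinity} of an
algebraic set $W\subset A$ are the limits of $\psi/\|\psi\|$ for $\psi\in W$,
$\|\psi\|\to\infty$. Their multiples make up $\widehat W\cap H$, where
$\widehat W$ is the closure of the cone over $W$.

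\head{Lemma 1} \emph{Let $\cZ\subset T$ be an algebraic cone such that
$\cZ\cap H$ is short in $H$. Suppose that an ideal $J\subset\C[A]$, with zero
set $W$, satisfies the following conditions:}
\begin{enumerate}
\item[(i)] \emph{$J/J^2$ is generated by $N-3$ elements;}
\item[(ii)] \emph{all directions at infinity of $W$ lie in $\cZ\cap H$;}
\item[(iii)] \emph{$\cZ\cap A=W\cap\{s=0\}$ for some polynomial $s$, possibly
zero.}
\end{enumerate}
\emph{Then $\cZ$ is short in $T$.}

\begin{proof}
Let the forms $f_1,\dots,f_{N-3}$ define $\cZ\cap H$ in $H$, and let
$g_1,\dots,g_{N-3}\in J$ generate $J/J^2$. By (ii) and the Nullstellensatz,
there are forms $\varphi_i$ on $T$ which vanish on $\widehat W$ and restrict on
$H$ to powers of $f_i$. Replacing them by their powers, we may assume that
$\varphi_i|_A\in J^2$ and $\deg\varphi_i>\deg g_i$. Define the forms
\[
F_i=\varphi_i+h^{\deg\varphi_i}g_i(\psi/h).
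\]
On $H$ they cut out $\cZ\cap H$. On $A$ they generate an ideal $K$ with
$K+J^2=J$.

By Nakayama's lemma there is $\epsilon\in J$ with $(1-\epsilon)J\subset K$. On
the zero set of $K$, the function $\epsilon$ equals $0$ on $W$ and $1$ elsewhere.
By (iii), $G=\epsilon+(1-\epsilon)s$ vanishes on this set exactly at
$\cZ\cap A$. Choose a positive integer $l>\deg G$. The form $F_0=h^{l}G(\psi/h)$
vanishes on $H$, so $F_0,F_1,\dots,F_{N-3}$ define $\cZ$.
\end{proof}

The use of $\epsilon$ is standard in the theory of affine complete
intersections \cite{mk}. Adding one equation for each new coordinate is in the
spirit of the work of Barile and Terai on monomial ideals \cite{bt}.

To verify (i) we use Ferrand's doubling \cite{f} and two standard facts.
The first is Bass's cancellation theorem \cite{b}: over a noetherian ring of
dimension $k$, stably isomorphic finitely generated projective modules of rank
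greater than $k$ are isomorphic. The second concerns a local complete
intersection scheme $W$. Every closed embedding of $W$ in a smooth variety is
regular, and the \emph{tangent class}, defined in $K_0(W)$ as the ambient
tangent bundle minus the normal bundle, is independent of the embedding
\cite[Appendix B.7]{fu}.

\head{Lemma 2} \emph{Let $W\subset\C^N$ be a closed local complete intersection
subscheme of pure dimension $k$, where $3\le k<N/2$. Suppose that its tangent
class is pulled back by a morphism $\pi:W\to\PP^1$. Then some ideal $J$ with the
same zero set satisfies (i).}

\begin{proof}
Let $I$ be the ideal of $W$, and put $c=N-k$ and $L=\pi^*\cO(1)$. The module
$I/I^2$ is projective of rank $c>k$, and its class is pulled back from $\PP^1$.
A class on $\PP^1$ is determined by its rank and degree. By cancellation there
is an integer $m$ such that
\[
I/I^2\cong E\oplus L^{-m},\qquad E\oplus L^{-2m}\cong\cO^c,\qquad
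E=\cO^{c-2}\oplus L^{2m}.
\]
Let $J$ be the kernel of $I\to L^{-m}$, so that $I^2\subset J\subset I$. The
$\cO_W$-module $J/IJ$ has the projective quotient $J/I^2\cong E$, with kernel
$I^2/IJ$. This kernel is a quotient of $(I/J)^{\otimes2}=L^{-2m}$. Hence $J/IJ$
is a quotient of $\cO^c$. Since $I$ is nilpotent modulo $J$, generators of
$J/IJ$ lift to generators of $J/J^2$. Finally, $c\le N-3$.
\end{proof}

\subsection{Two Qubits and a Coherent State}

For $a,b\in\C^2$ we write
\[
[a,b]=a_0b_1-a_1b_0,\qquad \nu_e(a)=(a_0^e,\,a_0^{e-1}a_1,\,\dots,\,a_1^e).
\]
The vectors $\nu_e(a)$ form a cone $\Gamma_e\subset\C^{e+1}$. After rescaling of
the basis they are the coherent states of spin $e/2$. This is the cone over the
rational normal curve, and it is classically the zero set of $e-1$ forms
\cite[Section 3]{bv}. We denote the cone of $j$-qubit product vectors by
$\cP_j$, and the set of vectors $\beta\otimes\gamma$ with $\beta\in\cP_j$,
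$\gamma\in\Gamma_e$ by $\cP_j\otimes\Gamma_e$.

\head{Lemma 3} \emph{For every $e\ge1$, the cone $\cP_2\otimes\Gamma_e$ is short
in $\C^4\otimes\C^{e+1}$.}

\begin{proof}
A vector consists of four blocks $\psi_{ij}\in\C^{e+1}$. By $4(e-1)$ equations
we impose $\psi_{ij}=\nu_e(p_{ij})$ for some $p_{ij}\in\C^2$. Let $\Delta_0$ and
$\Delta_e$ be the $2\times2$ determinants made from the first and from the last
coordinates of the blocks. Since $[p,p']^e$ is bilinear in $\nu_e(p)$ and
$\nu_e(p')$, the following five expressions are quadratic forms in $\psi$:
\begin{gather*}
[p_{00},p_{01}]^e,\qquad[p_{10},p_{11}]^e,\qquad
[p_{00},p_{11}]^e-[p_{01},p_{10}]^e,\\
[p_{00},p_{10}]^e+\Delta_0,\qquad[p_{01},p_{11}]^e+\Delta_e .
\end{gather*}
They vanish on $\cP_2\otimes\Gamma_e$. Conversely, vanishing of the first two
gives $\psi_{ij}=\beta_{ij}\nu_e(q_i)$ with $q_0,q_1\ne0$.

If $[q_0,q_1]=0$, we may take $q_0=q_1$. The last two equations then give
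$\det\beta=0$.

If $[q_0,q_1]\ne0$, the third equation gives $\det\beta=0$, and so
$\Delta_0=\Delta_e=0$. The last two give
$\beta_{00}\beta_{10}=\beta_{01}\beta_{11}=0$. A matrix of rank at most one with
this property has a zero row.

In both cases $\psi\in\cP_2\otimes\Gamma_e$. The number of equations is
$4(e-1)+5=4(e+1)-3$.
\end{proof}

\subsection{Splitting a Qubit from a Coherent State}

\head{Lemma 4} \emph{Let $j\ge2$, $d\ge1$ and $U=(\C^2)^{\otimes j}$. If
$\cP_j\otimes\Gamma_{2d}$ is short in $U\otimes\C^{2d+1}$, then
$\cP_{j+1}\otimes\Gamma_d$ is short in $U\otimes\C^2\otimes\C^{d+1}$.}

\begin{proof}
In $V=\C^{d+1}\otimes\C^2$ consider the cone $\Sigma=\{\nu_d(a)\otimes b\}$. We
must show that $\cP_j\otimes\Sigma$ is short in $U\otimes V$. Put
\[
\alpha=(a_0^d,a_1^d),\qquad\rho=\nu_d(a)\otimes\alpha,\qquad
\chi(\nu_d(a)\otimes b)=[\alpha,b].
\]
Then $\chi$ is a linear function on $V$, and $\Sigma\cap\ker\chi$ consists of
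the multiples of the vectors $\rho$. The coordinates of $\rho$ are all monomials
of degree $2d$ in $a$, with the middle one repeated. So this section is
$\Gamma_{2d}\subset\ker\chi\cong\C^{2d+1}$.

The affine surface $\Sigma^\circ=\Sigma\cap\{\chi=1\}$ consists of the pairs
$(a,b)$ with $[\alpha,b]=1$, modulo $(a,b)\sim(\lambda a,\lambda^{-d}b)$. It is
the complement of a curve of bidegree $(d,1)$ in $\PP^1\times\PP^1$. Let
$\pi(a,b)=(a_0:a_1)$. On $\Sigma^\circ$ the bundle $\cO(d,1)$ is trivial, so
$\cO(0,1)=\pi^*\cO(-d)$. Hence the tangent bundle of $\Sigma^\circ$ is pulled
back by $\pi$.

Write $\psi=\sum_x|x\rangle\otimes\psi_x$ with $\psi_x\in V$. We start from the
subspace where all $\chi(\psi_x)=0$. By hypothesis, its intersection with
$\cP_j\otimes\Sigma$ is short. We remove these linear conditions one at a time,
in order of nondecreasing weight $|x|=\sum_ix_i$. At each step we apply Lemma 1
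to the enlarged subspace $T$, with $h=\chi(\psi_x)$ and
$\cZ=T\cap(\cP_j\otimes\Sigma)$. Always $N\ge3\dim U$.

\head{1) Steps with $x\ne0$} A point of $\cZ\cap A$ is $\beta\otimes\sigma$,
where $\sigma\in\Sigma^\circ$, $\beta_x=1$, and $\beta_y=0$ for all later $y$.
Thus the $i$th factor of $\beta$ is $|0\rangle$ if $x_i=0$, and is
$\tau_i|0\rangle+|1\rangle$ with arbitrary $\tau_i$ if $x_i=1$. Both $\sigma$
and the $\tau_i$ are linear functions of $\psi$, so
$\cZ\cap A\cong\C^{|x|}\times\Sigma^\circ$. Its dimension satisfies
\[
3\le|x|+2\le\dim U+1<N/2 .
\]
Lemmas 1 and 2 apply with $W=\cZ\cap A$ and $s=0$.

\head{2) The step $x=0$} Here $\cZ\cap A=|0\dots0\rangle\otimes\Sigma^\circ$ is
only a surface, and its codimension is too large for (i). We enlarge it to a
threefold $W$ whose directions at infinity still lie in
$\cZ\cap H=\cP_j\otimes\Gamma_{2d}$. Only the first two qubits are used, and the
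others stay in $|0\rangle$. Put
\[
m_0=a_1^db_0^3+a_0^db_1^3,\qquad m_1=a_0^db_0^3,\qquad m_2=a_1^db_1^3 .
\]
These polynomials have no common zero on $\PP^1\times\PP^1$. We introduce
variables $s,z_0,z_1,z_2$, invariant under the scaling by $\lambda$, and a
variable $w$ which scales by $\lambda^{-2d}$, as the $m_i$ do. They are fibre
coordinates on the bundle $\cO^4\oplus\pi^*\cO(-2d)$ over $\Sigma^\circ$. In its
total space we define the affine scheme $W$ by
\begin{equation}\label{W}
\begin{gathered}
w^2=s^2(m_1^2-m_0m_2)-s\,b_1^4,\\
z_0^2=s,\qquad z_1^2=s\,a_0^db_0,\qquad z_2^2=s\,a_1^db_1 .
\end{gathered}
\end{equation}
The equations are monic in $w,z_0,z_1,z_2$. So $W$ is finite and flat over
$\Sigma^\circ\times\C$, and is a local complete intersection of pure dimension
three. Its normal bundle in the total space is $\pi^*\cO(-4d)\oplus\cO^3$.
Hence its tangent class is pulled back by $\pi$.

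Fix a vector $v\in\ker\chi$ outside $\Gamma_{2d}$. We map $W$ to $A$ by
\begin{equation}\label{map}
\begin{aligned}
\psi_{00}&=\nu_d(a)\otimes b+sm_0\rho,&\qquad
\psi_{01}&=(sm_1+w)\rho+z_1v,\\
\psi_{10}&=(sm_1-w)\rho+z_2v,&
\psi_{11}&=sm_2\rho+z_0v .
\end{aligned}
\end{equation}

\head{3) Directions at infinity} Normalize $\|a\|=1$ and write
$b=\kappa\alpha+b'$ with $b'\perp\alpha$. Since $[\alpha,b']=1$, the norms of
$\alpha$, $\rho$ and $b'$ are bounded above and below by positive constants. Put
\[
R=\|b\|+|s|\,\|b\|^3,\qquad
\beta=\begin{pmatrix}\kappa+sm_0&sm_1+w\\ sm_1-w&sm_2\end{pmatrix}.
\]
Equations (\ref{W}) give $z_i=O(R^{1/2})$ and $w=O(R)$. Consequently
$\beta=O(R)$ and
\begin{equation}\label{est}
\psi=\beta\otimes\rho+O(R^{1/2}),\qquad
\det\beta=\kappa sm_2-sb_1^4=-sb_1^3b_1'=O(R).
\end{equation}

We claim also that $R=O(1+\|\beta\|)$. For large $\|b\|$ we have
\[
m_1=\kappa^3a_0^{4d}+O(|\kappa|^2),\qquad
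m_2=\kappa^3a_1^{4d}+O(|\kappa|^2).
\]
Therefore $|s|\,\|b\|^3=O(|sm_1|+|sm_2|)=O(\|\beta\|)$, and then
$\kappa=\beta_{00}-sm_0=O(\|\beta\|)$. For bounded $\|b\|$, the number $\kappa$
is bounded and $\max_i|m_i|$ is bounded below. Therefore
$|s|=O(\max_i|sm_i|)=O(1+\|\beta\|)$. This proves the claim.

It follows that $\|\psi\|$ is of order $R$ as $R\to\infty$. The sets
$R\le\text{const}$ are compact, so the map (\ref{map}) is proper, and hence
finite. By (\ref{est}), $\det(\beta/R)\to0$. Thus every direction at infinity
has the form $\beta\otimes\rho$ with $\det\beta=0$. This is condition (ii).

\head{4) Embedding} We show that (\ref{map}) is injective on points and on
Zariski tangent spaces. The block
$\psi_{00}=\nu_d(a)\otimes(b+sm_0\alpha)$ lies in $\Sigma^\circ$, and $\pi$
applied to it gives $(a_0:a_1)$. So this point and its differential are
determined by $\psi$ and $d\psi$.

We work in the chart $a_0=1$, where $a_1,b_0$ are coordinates on $\Sigma^\circ$.
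Since $\rho$ and $v$ are independent, the other three blocks determine
$w,z_0,z_1,z_2$ and their differentials. So they determine $s=z_0^2$ and $ds$.
If $s\ne0$, then $b_0=z_1^2/s$ and $db_0$ are determined. If $s=0$, then
$ds=2z_0\,dz_0=0$, and the first coordinate $b_0+sm_0$ of $\psi_{00}$ determines
$b_0$ and $db_0$. The chart $a_1=1$ is treated in the same way, with $b_1$ and
$z_2$.

A finite morphism with these two properties is a closed embedding. So $W$ is a
closed subscheme of $A$, and Lemma 2 gives (i). The function $s$ on $W$ extends
to a polynomial on $A$. Where $s=0$ we have $w=z_i=0$ and
$\psi=|0\dots0\rangle\otimes\nu_d(a)\otimes b$. This is (iii), so Lemma 1
applies at this step too.
\end{proof}

For $n\ge3$ we start from Lemma 3 with $e=2^{n-3}$ and apply Lemma 4 repeatedly:
\[
\cP_2\otimes\Gamma_{2^{n-3}}\ \longrightarrow\
\cP_3\otimes\Gamma_{2^{n-4}}\ \longrightarrow\ \cdots\ \longrightarrow\
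\cP_{n-1}\otimes\Gamma_1=\cP_n .
\]
All these cones are short. Hence \emph{the minimal number of reflections for $n$
qubits is exactly $2^n-3$.}

\subsection{Generalization to Qudits}

For $n=2$, statement (a) is the theorem of \cite{bs} for $2\times2$ minors. So
let $n\ge3$ and, after reordering the factors, $d_1\ge3$.

\head{One Qutrit and $n-1$ Qubits} The cone of vectors $\beta\otimes\gamma$,
with $\beta\in\C^3$ and $\gamma\in\Gamma_e$, is short. It is defined by
$3(e-1)$ equations imposing $\psi_i=\nu_e(p_i)$ and by the three equations
$[p_i,p_l]^e=0$. This replaces Lemma 3.

The proof of Lemma 4 applies to $U=\C^3\otimes(\C^2)^{\otimes(j-1)}$ for every
$j\ge1$. For $x\ne0$, the $i$th factor of $\beta$ is $|x_i\rangle$ plus an
arbitrary combination of lower basis vectors. So again
$\cZ\cap A\cong\C^{|x|}\times\Sigma^\circ$, with the same dimension
inequalities. For $x=0$ we replace (\ref{map}) by the three qutrit blocks
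\[
\psi_0=\nu_d(a)\otimes b,\qquad\psi_1=sb_0^2\rho,\qquad\psi_2=sb_1^2\rho .
\]
This is a closed embedding of $\Sigma^\circ\times\C$, because
$(b_0^2\rho,b_1^2\rho)$ never vanishes. Also
$\psi=(\kappa,sb_0^2,sb_1^2)\otimes\rho+O(1)$, which gives (ii). Conditions (i)
and (iii) follow as before. Therefore the product vectors in
$\C^3\otimes(\C^2)^{\otimes(n-1)}$ form a short cone.

\head{Remaining Amplitudes} We add the remaining amplitudes $h=\psi_x$ of
$\C^{d_1}\otimes\dots\otimes\C^{d_n}$ one at a time, in order of nondecreasing
$|x|$. Now $\cZ\cap A$ is the graph of a polynomial map on $\C^{|x|}$, so its
ideal has $N-|x|$ generators. If $|x|\ge3$, Lemma 1 applies with $W=\cZ\cap A$.

Otherwise $x_i=2$ for one index $i\ge2$, and all other entries of $x$ are zero.
Then $\cZ\cap A$ is the plane of vectors $|0\rangle\otimes(p,q,1)$ in the
factors $1$ and $i$, with $|0\rangle$ in the other factors. Let $W$ be the
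hypersurface $\omega^2-s\omega=s^2pq$ in $\C^4$, mapped to $A$ by
\[
\psi=|0\rangle\otimes(p,\,q,\,1)
+|1\rangle\otimes(sp^2,\ s-\omega+spq,\ 0)
+|2\rangle\otimes(\omega+spq,\ sq^2,\ 0).
\]
The quantities $p$, $q$, $sp^2$ and $s(1+2pq)$ are linear in $\psi$, and
\[
s=(1-2pq)\,s(1+2pq)+4q^2\,sp^2 .
\]
So $s$ and $\omega$ are polynomials in $\psi$, and the map is a closed
embedding. The tangent class of $W$ is trivial and $N\ge12$, so Lemma 2 gives
(i). Condition (iii) holds because $s=0$ forces $\omega=0$.

For (ii), note that at each point of $W$ there is $\tau$ with $\omega=s\tau$ and
$\tau(\tau-1)=pq$. The matrix
$\left(\begin{smallmatrix}p&\tau\\ \tau-1&q\end{smallmatrix}\right)$ has rank
one, so it equals $ab^T$ with $\|a\|=1$ and $[a,b]=1$. Writing
$b=\kappa a+O(1)$, we find
\[
\psi=(\kappa,\ sb_0^2,\ sb_1^2)\otimes(a_0^2,\ a_1^2,\ 0)+O(1).
\]
The first term lies in $\cZ\cap H$, which proves (ii). Lemma 1 applies at every
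step, and the Main Theorem is proved.

\section{Conclusions}

The reflection principle for two qubits extends to all multipartite pure states,
with one reflection replaced by exactly $D-3$. This determines the homogeneous
arithmetic rank of every complex Segre variety. For one copy of $n\ge4$ qubits,
a single Apollonius reflection in $2^n$ local bases comes within three of the
optimum. For example, the concurrence formula (\ref{vec}) for ten qubits has
$465751$ terms, while entanglement is decided by $1024$ fidelities on one copy,
or by $1021$ on several copies.

These families decide whether a state is entangled, but they do not give the
numerical value of its concurrence. We have not estimated the number of copies
used in the optimal construction. One copy attains $2^n-3$ for two and three
qubits; whether it does for $n\ge4$ remains open.

\end{document}
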